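# Spontaneous Chaos of Oscillating Hexagons in Slowly Rotating Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled Ginzburg-Landau equations for hexagons in rotating convection are analyzed beyond the vicinity of the secondary Hopf bifurcation. For slow rotation we prove that, even at the bandcenter, the oscillating hexagons are linearly unstable on a fixed fraction of their branch. Near the heteroclinic end of the branch, in a periodic box of suitable size, arbitrarily weak modulations carry the system into a trapping region of the full equations. There the dynamics follow an explicit unimodal map, and for an open set of parameters the topological entropy is positive.

---

Thermal convection provides some of the best characterized disordered patterns, among them spiral-defect chaos and the domain chaos caused by the Küppers-Lortz instability [1]. The evidence that the corresponding amplitude equations are chaotic is, however, mostly numerical. This holds also for the complex Ginzburg-Landau equation (CGLE) [2]. Analytical proofs have been given for versions with additional terms, such as a quintic equation with broken phase symmetry [3] and an equation with large third-order dispersion [4].

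Rotating hexagons undergo a Hopf bifurcation to oscillating hexagons [5,6]. Close to this bifurcation Echebarria and Riecke [7] reduced the dynamics at the bandcenter to a single CGLE, and their simulations showed defect chaos. Side-band instabilities were subsequently found off the bandcenter [8], and the defect chaos was recovered in Navier-Stokes simulations [9]. In all of this work the homogeneous oscillation at the bandcenter is linearly stable, so that chaos has to be triggered by a finite perturbation. We know of no proof that the hexagon equations are chaotic.

In this Letter we give such a proof, at and near the bandcenter and below the Küppers-Lortz threshold. We consider slow rotation, for which the entire branch of oscillating hexagons is accessible. The chaos we find requires no finite perturbation, and the region that contains it traps an open set of initial conditions. Two ideas are taken from earlier work. Argentina, Coullet, and Risler showed that almost homoclinic oscillations are generically unstable in extended systems [10], and the reduction to interval maps is a standard tool for homoclinic bifurcations [11]. The new element is a saturation mechanism that rests on the anisotropic diffusion of the three hexagon modes and can be evaluated explicitly.

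We start from the equations of [7],

$$\partial_tA_1=\mu A_1+({\bf n}_1\cdot\nabla)^2A_1+A_2^*A_3^*-A_1|A_1|^2-(\nu+\gamma)A_1|A_2|^2-(\nu-\gamma)A_1|A_3|^2, \tag{1}$$

together with their cyclic permutations. Here ${\bf n}_j=(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3})$ and $\nu>1$. The rotation is measured by $\gamma>0$, and negative $\gamma$ follows by reflection. For hexagons with wavenumber offset $q$ we take $A_je^{-iq{\bf n}_j\cdot{\bf x}}$ to be periodic, and we write $\mu$ for $\mu-q^2$. Homogeneous real amplitudes $m=(m_1,m_2,m_3)$ then obey an ordinary differential equation $\dot m=F(m)$. We set

$$R=\frac1{\nu-1},\qquad v=3R(1+2R),\qquad \omega=2\sqrt3\,\gamma R^2 .$$

The oscillating hexagons appear at $\mu_c=(2+\nu)R^2$ with frequency $\omega$. They end in a heteroclinic cycle [5,6], which for small $\gamma$ lies at

$$\mu_{het}=\mu_c\left(1+\tfrac32\gamma^2R^2\right)+O(\gamma^3). \tag{2}$$

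Fix $\nu$. We prove the following three statements for all sufficiently small $\gamma>0$.

**(A)** Let $q=0$. There is a constant $c>0$, independent of $\gamma$, such that for $\mu_{het}-c\gamma^2<\mu<\mu_{het}$ the oscillating hexagons are linearly unstable to an open set of wavevectors. By (2), this is a fixed fraction of the branch.

**(B)** Consider a periodic rectangle with one side of length $L=2\pi/k$ at an angle $-\pi/4$ to ${\bf n}_3$. Let the other side be a fixed fraction of $L$, at most $1/2$. There is $q_0>0$ such that for each $|q|\le q_0$ there are positive constants $k_*,a,r_0$ and a smooth function $\sigma(k)$, with a simple zero at $k_*$, that have the following property. Put

$$\varepsilon=\mu_{het}-\mu,\qquad r=r_0\,\varepsilon^{-\sigma(k)} .$$

Fix $0<s_+<1$, and let $\varepsilon\to0^+$ with $k$ near $k_*$ and $r$ in a compact subset of $(0,\infty)$. Then a Poincaré section of (1) contains a set $\mathcal N$ with nonempty interior, whose boundary meets the orbit of the oscillating hexagons. On $\mathcal N$ a complex amplitude $w$ of the mode $k$ satisfies $0<|w|\le s_+$. Every solution starting in $\mathcal N$ returns to the section with

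$$w\;\mapsto\;\pm\,r\,w\left[(1-|w|^2)^a+o(1)\right], \tag{3}$$

uniformly on $\mathcal N$. The new point is interior to $\mathcal N$ if it has $|w|<s_+$. For $q=0$ and $\gamma\to0$ one has $k_*^2/2\omega\to1.86\ldots$ and $a\to0.25\ldots$

**(C)** Let

$$1<r<r_m\equiv(1+2a)^{1/2}\left(1+\tfrac1{2a}\right)^a\approx1.63 .$$

For $s_+$ close to 1 and small $\varepsilon$, the set $\mathcal N$ is mapped into its interior. Every solution in it, however weakly modulated initially, ends up with $|w|$ bounded away from zero. Given $h_0<\ln2$, for each $r$ sufficiently close to $r_m$ and all small $\varepsilon$, the return map has topological entropy larger than $h_0$ on a compact subset of $\mathcal N$.

The phase space is the Sobolev space $H^2$ of complex fields on the rectangle. No symmetry is imposed on the initial data.

The instability (A) cannot be detected by a long-wave expansion. To see this let $q=0$, let $\gamma$ be arbitrary, and let $m(t)>0$ be a hyperbolic periodic orbit on which a time shift permutes the components cyclically. Put $K_j=({\bf n}_j\cdot{\bf k})^2$, and let $\psi$ be the periodic adjoint solution. First-order perturbation theory gives the temporal phase the growth rate

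$$-\frac{\sum_jK_j\oint\psi_j\dot m_j\,dt}{\oint\psi\cdot\dot m\,dt}.$$

By symmetry the three integrals in the numerator are equal. The rate is therefore $-k^2/2+O(k^4)$ at every amplitude, as it is at the Hopf point [8].

We now reduce the homogeneous dynamics to a plane. Write $m_j=A_0+A_s+(e^{2\pi ij/3}h+c.c.)$, where $A_0$ is the amplitude of the steady hexagons. At $\gamma=0$, $\mu=\mu_c$ the Jacobian is $DF=-vP$, with $P$ the orthogonal projection on $(1,1,1)$. Expanding $F$ there gives

$$\dot A_s=-vA_s-(6R+1)|h|^2+\dots,\qquad \dot h=4h^{*2}-(6R+1)A_sh-\frac{v}{R^2}|h|^2h+\dots$$

To first order the parameters add $[2R(\mu-\mu_c)/v-i\omega]h$ to $\dot h$. On the center manifold the cubic coefficient becomes $-8(3R+1)/v$, in agreement with [7]. We scale

$$T=\omega t,\qquad \mu-\mu_c=\frac{\omega^2v}{2R}\,\alpha,\qquad h=\frac{\omega}{4}\,[1+O(\omega)]\,Z,$$

where the complex factor absorbs the corrections to the quadratic coefficient. Then

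$$Z'=-iZ+Z^{*2}+\omega(\alpha-g|Z|^2)Z+O(\omega^2),\qquad g=\frac{3R+1}{2v}. \tag{4}$$

For $\omega=0$ this equation is Hamiltonian. It has saddles $p_0=i$, $p_1=e^{-i\pi/6}$, $p_2=e^{-5i\pi/6}$ with eigenvalues $\pm\sqrt3$. They are joined by the edges of a triangle, and we call $\Gamma_i$ the edge from $p_{i-1}$ to $p_i$, with indices modulo 3. With $Z=X+iY$, the edge $\Gamma_2$ is

$$Y=-\tfrac12,\qquad X=-\tfrac{\sqrt3}{2}\tanh\tfrac{\sqrt3}{2}T .$$

The mean of $|Z|^2$ over the triangle is $1/4$. The splitting of each edge is proportional to the integrated divergence, and hence to $\omega(2\alpha-g)+O(\omega^2)$. The cycle therefore exists at $\alpha_{het}=g/2+O(\omega)$, which is (2). It splits transversally, and inward for $\alpha<\alpha_{het}$. The trace at its saddles is $-3g\omega+O(\omega^2)<0$.

We also use Horozov's theorem on the 1:3 resonance [12]. For small $\omega$ and $0<\alpha<\alpha_{het}$, Eq. (4) has exactly one limit cycle, and it approaches the triangle as $(\omega,\alpha)\to(0,g/2)$. This cycle represents the oscillating hexagons.

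Next consider modulations with wavevector ${\bf k}$ at an angle $\theta$ to ${\bf n}_3$. After the factor $e^{iq{\bf n}_j\cdot{\bf x}}$ has been removed, let $U\in\mathbb C^6$ consist of the Fourier coefficient of the real part and $i$ times that of the imaginary part. The linearized equation is

$$\dot U=\mathcal L(m)U,\qquad \mathcal L=\begin{pmatrix}DF-K&-2qD\\-2qD&B-K\end{pmatrix},\qquad D={\rm diag}({\bf n}_j\cdot{\bf k}),\quad K=D^2 . \tag{5}$$

The matrix $B(m)$ is symmetric, with quadratic form

$$y\cdot By=\sum_j\frac{F_j(m)}{m_j}\,y_j^2-m_1m_2m_3\Big(\sum_j\frac{y_j}{m_j}\Big)^2 . \tag{6}$$

Take $q=0$ and $k^2=2\omega\kappa$ with $\kappa=O(1)$. Over the center manifold the first block of (5) has one direction that decays at the rate $v+O(\omega)$. It also has a smooth invariant plane bundle within $O(\omega)$ of the plane $Py=0$ [13]. Parametrizing real vectors in this bundle by a complex number $z$, in the same way as $m$ by $Z$, we obtain

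$$z'=-(\kappa+i)z+\left(2Z^*-\tfrac\kappa2e^{-2i\theta}\right)z^*+O(\omega)z . \tag{7}$$

We choose $\theta=-\pi/4$. For $\omega=0$ the larger eigenvalues of (7) at the three saddles are

$$\hat\beta_0=-\kappa+\sqrt{3+2\kappa+\kappa^2/4},\qquad \hat\beta_1=\hat\beta_2=-\kappa+\Delta,\qquad \Delta=\sqrt{3-\kappa+\kappa^2/4}. \tag{8}$$

Their sum has negative derivative on $0<\kappa\le2$ and changes sign at a value $\kappa_*$ between $1.86$ and $1.87$. At $\kappa_*$ one has $\hat\beta_0=-2\hat\beta_1$ and $0.256<-\hat\beta_1/\sqrt3<0.26$. Thus the modulation grows at one saddle and decays at the other two.

To describe its transfer between saddles, suppose that the matrix of a linear system has a simple real leading eigenvalue $\beta_i$ at $p_i$. Let $e_i$ and $\tilde e_i$ be right and left eigenvectors with $\tilde e_i\cdot e_i=1$. By Levinson's theorem [14] there are, along $\Gamma_i$, a unique solution $V_i$ and a unique adjoint solution $W_i$ with

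$$e^{-\beta_{i-1}t}V_i\to e_{i-1}\quad(t\to-\infty),\qquad e^{\beta_it}W_i\to\tilde e_i\quad(t\to+\infty).$$

Both depend continuously on parameters. The product $c_i=W_i\cdot V_i$ is constant in time.

We show that all $c_i$ are nonzero for (7) with $\omega=0$ and $0<\kappa\le2$. Rotate $\Gamma_i$ onto the bottom edge of the triangle. This replaces $e^{-2i\theta}$ by $e^{i\vartheta_i}$, with $\vartheta_0=-\pi/6$, $\vartheta_1=-5\pi/6$, and $\vartheta_2=\pi/2$. With $z=e^{-\kappa T}(y_1+iy_2)$,

$$\begin{aligned}y_1'&=\left(2X-\tfrac\kappa2\cos\vartheta_i\right)y_1+\left(2-\tfrac\kappa2\sin\vartheta_i\right)y_2,\\ y_2'&=-\tfrac\kappa2\sin\vartheta_i\;y_1-\left(2X-\tfrac\kappa2\cos\vartheta_i\right)y_2 .\end{aligned} \tag{9}$$

On $\Gamma_0$ and $\Gamma_1$ both off-diagonal entries are positive. Up to sign, the leading eigenvectors at both ends lie in the open positive quadrant. So do $V_i$ and $W_i$ for all $T$, and hence $c_0,c_1\ne0$. On $\Gamma_2$, eliminating $y_1$ gives

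$$y_2''=\left(\Delta^2-\tfrac32\,{\rm sech}^2\tfrac{\sqrt3}{2}T\right)y_2 .$$

The solution corresponding to $V_2$ is

$$y_2=e^{\Delta T}\left(\Delta-\tfrac{\sqrt3}2\tanh\tfrac{\sqrt3}2T\right).$$

Since $\Delta^2\ge2$, it grows like $e^{\Delta T}$ also as $T\to+\infty$. Hence $c_2\neq0$.

Central to the saturation is the effect of the modulation on the spatial mean. The quadratic terms of (1) add to $\dot m$ a real bilinear form $Q(m)(U,U^*)$, which on the first block equals $D^2F(U,U^*)$. Let $\psi$ be the bounded solution of the adjoint of $\dot m=F(m)$ along $\Gamma_1$, oriented toward the inside of the cycle. Define

$$M=\int_{-\infty}^{\infty}\psi\cdot Q(V_1,V_1)\,dt .$$

In the limit $\omega=0$, and in the frame of (9), $Y'=-X(1+2Y)$ and $\psi\propto(0,{\rm sech}^2\frac{\sqrt3}2T)$. Up to a positive factor,

$$M=-\int_{-\infty}^\infty {\rm sech}^2\!\left(\tfrac{\sqrt3}2T\right)e^{-2\kappa T}\,y_1y_2\,dT<0, \tag{10}$$

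because $y_1y_2>0$ on $\Gamma_1$. The integrand decays exponentially at both ends for $\kappa$ near $\kappa_*$. The modulation therefore pushes the mean toward the stable manifold of $p_1$, which prolongs the stay at a saddle where the modulation decays.

These properties persist for small $\omega>0$. The slow bundles and the projection along the fast direction are within $O(\omega)$ of their limits. Thus $V_i$, $W_i$, and $\psi$ converge with uniform exponential bounds, and $c_i$ and $M$ converge to the values above.

We must also control the second block of (5) and the other wavevectors. Consider a quadratic form $-C|Py|^2+\omega\,n(y)$ with $C>0$ and $n$ bounded. It is at most $\omega[n_0+O(\omega)]|y|^2$, where $n_0$ is the largest eigenvalue of $n$ on the plane $Py=0$. On that plane:

- the contribution of $DF$ to $n$ is at most $2|Z|+O(\omega)\le2+O(\omega)$, by (7);
- the contribution of $B$ is $O(\omega)$, by (6), since $F=O(\omega^2)$ on the cycle;
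- the contribution of $-K$ is at most $-\kappa/2$ in every direction $\theta$, by (7).

For $\kappa\approx\kappa_*$ the second block therefore has eigenvalues below $-0.9\,\omega$, whereas $\omega\hat\beta_1\approx-0.45\,\omega$. In the rectangle of (B), all wavevectors other than $0$ and $\pm{\bf k}$ have length at least $2k$. Since $K$ increases along rays, both blocks are bounded by $\omega[2-2\kappa+O(\omega)]<-\omega$ on these modes.

From now on $\gamma$ is fixed and small, except in the proof of (A). We have established the following for $k$ near a value $k_*$.

(i) At $\varepsilon=0$ the equation $\dot m=F(m)$ has a cycle of three saddles related by symmetry. Each has one unstable eigenvalue $\lambda<2\omega$ and two real eigenvalues below $-\lambda$. For $\varepsilon>0$ the connections split transversally and inward.

(ii) The matrix $\mathcal L(p_i)$ has a simple real leading eigenvalue $\beta_i$, with
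$$0.5<\beta_0/\lambda<0.53,\qquad -0.27<\beta_{1,2}/\lambda<-0.25 .$$
The function $\sigma=(\beta_0+\beta_1+\beta_2)/\lambda$ has a simple zero at $k_*$.

(iii) $c_0c_1c_2\neq0$ and $M<0$.

(iv) For $m$ near the cycle, the quadratic form of the linearized operator is at most $-\omega/2$ times the squared norm on all modes other than $0$ and $\pm{\bf k}$.

All four properties hold also for $|q|\le q_0$ with some $q_0>0$. Property (i) does not involve $q$, and (ii) and (iii) follow by continuity. For (iv), use $2|q\,{\bf n}_j\cdot{\bf k}'|\le\eta({\bf n}_j\cdot{\bf k}')^2+q^2/\eta$ with small $\eta$, which is uniform in the wavevector ${\bf k}'$.

The remaining arguments rely on a formula for one passage near a saddle. Consider paths $m(t)$, $0\le t\le\tau$, with $\tau\to\infty$. Suppose that they converge to $\Gamma_i(t)$ on bounded intervals after $t=0$, and to $\Gamma_{i+1}(t-\tau)$ on bounded intervals before $t=\tau$. Suppose also that

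$$|m-p_i|\le C\left(e^{-ct}+e^{-c(\tau-t)}\right)+o(1/\tau). \tag{11}$$

Here and below, $C$ and $c$ denote positive constants. Then the propagator $G$ of the linear system satisfies

$$\|G(t,t')\|\le Ce^{\beta_i(t-t')},\qquad G(\tau,0)=e^{\beta_i\tau}\left[V_{i+1}(0)\,W_i(0)^{T}+o(1)\right]. \tag{12}$$

The bound follows from Gronwall's inequality, because $\int|m-p_i|\,dt$ is bounded. For the limit, split the interval at $t_1$ and $\tau-t_1$. On the middle part the same inequality gives the propagator

$$e^{\beta_i(\tau-2t_1)}\left[e_i\tilde e_i^{T}+O(e^{-ct_1})+o(1)\right].$$

On the outer parts the propagators converge to those along the two connections. Multiplied by $e^{-\beta_it_1}$ they are bounded, and as $t_1\to\infty$ they carry $\tilde e_i$ to $W_i(0)$ and $e_i$ to $V_{i+1}(0)$. Letting first $\tau$ and then $t_1$ tend to infinity proves (12). The argument is unchanged if the coefficients depend on a converging parameter, provided $p_i$ and $\beta_i$ are the exact saddle and eigenvalue.

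Statement (A) follows. Fix $0<\kappa<\kappa_*$, and apply (12) to (7) along the limit cycle of (4) as $(\omega,\alpha)\to(0,g/2)$. With $3\tau$ the period, the monodromy matrix has the trace

$$e^{(\beta_0+\beta_1+\beta_2)\tau}\left[c_0c_1c_2+o(1)\right].$$

This diverges, since the exponent is positive by (8). Hence there is a neighborhood of $(0,g/2)$ in which the limit cycle has a multiplier outside the unit circle. The conditions used are open in $\kappa$ and $\theta$, so every sufficiently large box contains an unstable mode.

We turn to the nonlinear problem (B). Write

$$A_j=e^{i(q{\bf n}_j\cdot{\bf x}+\phi_j(t))}\,[m_j(t)+u_j({\bf x},t)],\qquad \Phi=\phi_1+\phi_2+\phi_3,$$

with $m_j>0$ and $u_j$ of zero mean. The part of $u$ with wavevectors $\pm{\bf k}$ is described by $U$, and the rest is called $u_\perp$. The imaginary part of the mean of (1) gives

$$m_1\dot\phi_1=-m_2m_3\sin\Phi+O(\|u\|^2),$$

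and its permutations. Since $H^2$ is an algebra, Eq. (1) and property (iv) yield, for small $u$ and $\Phi$,

$$\begin{aligned}
\dot m&=F(m)+f,\qquad f=Q(m)(U,U^*)+O(\|u_\perp\|^2+\|u\|^3+\Phi^2),\\
\dot U&=\mathcal L(m)U+O(\|u\|\,\|u_\perp\|+\|u\|^3+|\Phi|\,\|u\|),\\
\tfrac{d}{dt}\|u_\perp\|&\le-\tfrac\omega2\|u_\perp\|+C(\|u\|^2+|\Phi|\,\|u\|),\\
\tfrac{d}{dt}|\Phi|&\le-\tfrac{\omega}{2}|\Phi|+C\|u\|^2 .
\end{aligned} \tag{13}$$

No term $|U|^2$ appears in the second line, because a product of two modes $\pm{\bf k}$ has no component at $\pm{\bf k}$.

Near each saddle we use coordinates $(\xi,\zeta)\in\mathbb R\times\mathbb R^2$ in which the stable manifold is $\xi=0$ and the unstable manifold is $\zeta=0$. They depend smoothly on $\varepsilon$ and are related by the cyclic symmetry. In a small box $|\xi|,|\zeta|\le\rho$,

$$\dot\xi=\Lambda(m)\xi+f_\xi,\qquad \dot\zeta=S(m)\zeta+f_\zeta. \tag{14}$$

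Here $\Lambda\ge\lambda/2$ and $\Lambda(p_i)=\lambda+O(\varepsilon)$. By (i), $\zeta\cdot S\zeta\le-\lambda(1+2\delta)|\zeta|^2$ for some $0<\delta<0.1$.

Let each $\Gamma_i$ leave its box at $t=0$ through the point $(\rho,0)$, and let it lie inside the next box for $t\ge t_0$. By (i), for $\varepsilon>0$ the unstable manifold arrives at time $t_0$ with $\xi=\varepsilon d+O(\varepsilon^2)$, where $d>0$. We normalize $\psi(t_0)=\nabla\xi$, and we scale $e_0$ so that $M=-d$. Define

$$I_*=-\lambda t_0+\int_{t_0}^\infty[\Lambda(\Gamma_i)-\lambda]\,dt+\int_{-\infty}^0[\Lambda(\Gamma_{i+1})-\lambda]\,dt,\qquad \lambda\tau_\varepsilon=\ln\frac{\rho}{\varepsilon d}-I_* .$$

The Poincaré section is $\xi=\rho$ in the box of $p_2$. On it we set

$$E_0=\varepsilon^{1/2}e^{-\beta_0\tau_\varepsilon},\qquad w=W_0(0)\cdot U/E_0 .$$

With a constant $C_1>|V_0(0)/c_0|$, the set $\mathcal N$ is given by

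$$0<|w|\le s_+,\quad |U|\le C_1E_0|w|,\quad \|u_\perp\|\le\varepsilon|w|,\quad |\Phi|\le\varepsilon,\quad |\zeta|\le\varepsilon^{1+\delta}. \tag{15}$$

A return consists of three steps $i=0,1,2$. Step $i$ follows $\Gamma_i$ and ends when the solution leaves the box of $p_i$. We count time from the start of each step, and $w$ denotes the initial value. The expected size of $U/w$ in the three steps is

$$E(t)=\varepsilon^{1/2}e^{\beta_0(t-\tau_\varepsilon)},\qquad \varepsilon^{1/2}e^{\beta_1t},\qquad \varepsilon^{1/2}e^{\beta_1\tau_\varepsilon+\beta_2t}.$$

We follow the solution as long as $|U|\le\varepsilon^{0.45}|w|$ and no step has lasted longer than $\tau_\varepsilon+1-\lambda^{-1}\ln(1-s_+^2)$. Neither limit will be reached. By (ii) and the bounds on $r$, we have $c\,\varepsilon^{1.03}\le E\le C\varepsilon^{1/2}$ during this time.

The last two lines of (13) give $\|u_\perp\|\le C\varepsilon^{0.9}|w|$ and $|\Phi|\le C\varepsilon^{0.9}$. The remainder in $f$ is then $O(\varepsilon^{1.35})$, and $f=O(\varepsilon^{0.9})$. The remainder in $\dot U$, including the dependence of $\mathcal L$ on $\varepsilon$, is $O(\varepsilon^{1.35}|w|)$.

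For $t\le t_0$ the mean stays close to $\Gamma_i$. Inside the box, integrating (14) forward for $\zeta$ and backward for $\xi$ gives (11) on any interval before the exit. The bound in (12) therefore applies. Relative to $E|w|$, the remainder contributes $O(\varepsilon^{0.32}\tau_\varepsilon)=o(1)$ to $U$. Hence

$$|U|\le CE|w|,\qquad |f|\le C(E^2+\varepsilon^{1.35})\le C\varepsilon . \tag{16}$$

In particular, the limit on $|U|$ is not reached.

To find the duration of a step, put $I(t)=\int_{t_0}^t\Lambda\,dt'$, which equals $\lambda t+O(1)$ by (11). Linearization along $\Gamma_i$ for $t\le t_0$, followed by (14), gives

$$\xi(t)\,e^{-I(t)}=\varepsilon d+\psi(0)\cdot(0,\zeta(0))+\int_0^{t_0}\psi\cdot f\,dt'+\int_{t_0}^te^{-I}f_\xi\,dt'+O(\varepsilon^2). \tag{17}$$

Here $\psi$ is the bounded adjoint solution along $\Gamma_i$, and we have used $\zeta(0)=O(\varepsilon)$, which is verified below for each step. Along the connection $\psi=e^{-I}\nabla\xi$ for $t\ge t_0$. Since $f=O(\varepsilon)$, dominated convergence applies to the last integral.

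Suppose that the right-hand side of (17) tends to $\varepsilon d\,x$ as $\varepsilon\to0$ and $t\to\infty$, with $x\ge1-s_+^2$. The boundary $|\zeta|=\rho$ is inflowing, and $\xi=O(\varepsilon)$ for bounded $t$. The solution therefore leaves through $\xi=+\rho$, transversally, at a time $\tau$. By (11), $I(\tau)=\lambda\tau+I_*+o(1)$, so that

$$\tau=\tau_\varepsilon-\lambda^{-1}\ln x+o(1). \tag{18}$$

This is within the time allowed.

In step 0 we have $\zeta(0)=o(\varepsilon)$ by (15), and $f=o(\varepsilon)$ on bounded intervals by (16). Hence $x=1$. By (12),

$$U(t)=\varepsilon^{1/2}w\,[V_1(t)+o(1)]$$

on bounded intervals around the start of step 1. On these intervals $f=\varepsilon|w|^2Q(V_1,V_1)+o(\varepsilon)$.

In step 1 the initial value $\zeta(0)$ is obtained from (14) in the preceding box. It consists of a term $O(\varepsilon^{1+2\delta})$ and an integral of $f_\zeta$ with an exponentially decaying kernel, so it is $O(\varepsilon)$. For $t\le0$ the vector $\psi$ is orthogonal to the unstable manifold and solves the adjoint of $\dot\zeta=S\zeta$. Dominated convergence gives

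$$\psi(0)\cdot(0,\zeta(0))=\varepsilon|w|^2\int_{-\infty}^0\psi\cdot Q(V_1,V_1)\,dt+o(\varepsilon).$$

The two integrals in (17) supply the rest of $\varepsilon|w|^2M$. Since $M=-d$, we obtain $x=1-|w|^2$. By (12) and (18), step 1 ends with

$$U=\varepsilon^{1/2}e^{\beta_1\tau_\varepsilon}c_1\,w\,(1-|w|^2)^{-\beta_1/\lambda}\,[V_2(0)+o(1)].$$

At that time (14) and (16) give $\zeta=O(\varepsilon^{1+2\delta}+\varepsilon^{1.35})$, because $\varepsilon e^{2\beta_1\tau_\varepsilon}=O(\varepsilon^{1.5})$.

In step 2 we have $E\le C\varepsilon^{0.75}$, so $f=O(\varepsilon^{1.35})$ and again $x=1$. Applying (12) once more, the solution returns with $U=E_0\,w'\,[V_0(0)/c_0+o(1)]$, where

$$w'=c_0c_1c_2\,e^{(\beta_0+\beta_1+\beta_2)\tau_\varepsilon}\,w\left[(1-|w|^2)^{-\beta_1/\lambda}+o(1)\right].$$

The bounds on $r$ force $k\to k_*$. This is therefore (3), with $a=-\beta_1/\lambda$ and $r_0=|c_0c_1c_2|$ evaluated at $k_*$. The limiting values of $k_*$ and $a$ follow from (8).

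It remains to check the other inequalities in (15). The one for $U$ holds strictly by the choice of $C_1$, and $\zeta=o(\varepsilon^{1+\delta})$ as at the end of step 1. During step 2, $u_\perp$ and $\Phi$ are damped by a factor $e^{-\omega\tau/2}\le C\varepsilon^{1/4}$, while their forcing is $O(\varepsilon^{1.5}|w|)$. Thus $\|u_\perp\|=O(\varepsilon^{1.15}|w|)$ and $\Phi=O(\varepsilon^{1.15})$. Since $|w'|\ge c|w|$, these inequalities also hold strictly.

For $u=0$ the same estimates map the disc $|\zeta|\le\varepsilon^{1+\delta}$ into itself. The disc therefore contains a point of the unique limit cycle, which lies on the boundary of $\mathcal N$. This proves (B).

For (C), consider $f_r(s)=rs(1-s^2)^a$. This map is unimodal on $[0,1]$, vanishes at both ends, and has the maximum $r/r_m$. For $1<r<r_m$ choose $s_+$ between $r/r_m$ and 1. Then choose $0<s_-<f_r(s_+)$ so small that $r(1-s_-^2)^a>1$. By (3), for small $\varepsilon$ the set $\mathcal N$ is mapped into its interior, and $|w|$ grows geometrically until it exceeds $s_-$. Since $f_r([s_-,s_+])\subset(s_-,s_+)$, it remains above $s_-$ from then on.

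The entropy is obtained from a topological horseshoe [15]. At $r=r_m$ the iterate $f_r^N$ has $2^N$ monotone branches, each of which maps onto $[0,1]$. Discard the first and the last branch. Choose a compact interval $J\subset(0,1)$ that contains the domains of the others in its interior. These domains contain $2^N-2$ disjoint closed intervals $J_l$, each mapped onto $J$.

Now take $r$ close to $r_m$, $[s_-,s_+]\supset J$, and $\varepsilon$ small. Consider a path in $\mathcal N$ along which $|w|$ crosses one of the $J_l$. After $N$ returns, the values of $|w|$ at its endpoints are close to the two ends of $J$. The return map is continuous, so the image contains a subpath crossing any prescribed $J_{l'}$. Nested subpaths then realize every infinite sequence of intervals.

We take the initial path with $\zeta=\phi_j=u_\perp=0$ and $U=sE_0V_0(0)/c_0$, where $s\in J$. Its fields depend only on ${\bf k}\cdot{\bf x}$, after removal of $e^{iq{\bf n}_j\cdot{\bf x}}$, and are conjugated under ${\bf x}\to-{\bf x}$. This class is invariant. In it Eq. (1) is uniformly parabolic, because ${\bf n}_j\cdot{\bf k}\neq0$ for all $j$, so the return map is compact there. We thus obtain a compact invariant set on which the $N$th return factors onto the full shift with $2^N-2$ symbols. The entropy per return is at least $N^{-1}\ln(2^N-2)$, which exceeds $h_0$ for large $N$. This proves (C).

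In conclusion, we have proved that the amplitude equations for slowly rotating hexagons are chaotic for an open set of control parameters and box lengths, at and near the bandcenter. The chaos arises from a linear instability of the oscillating hexagons, which occupies a fixed fraction of their branch. Although the spatial modulation is weak, its effect on the timing is of order one. By (18), successive periods are

$$3\tau_\varepsilon-\lambda^{-1}\ln(1-|w|^2)+o(1),$$

with $w$ iterated according to (3).

This state differs from the defect chaos simulated in [7], whose persistence we have not proved. It contains no defects and is established in a box one modulation wavelength long. The proof requires $\varepsilon^\delta\ll1$ with $\delta=O(\gamma)$, so for slow rotation the chaotic window is exponentially close to $\mu_{het}$. As for other unimodal maps, stable periodic orbits may coexist with the horseshoe in the trapping region. Conditions (i)–(iv) concern only ordinary differential equations and matrices, and they can be tested at larger rotation rates. Which state the instability (A) selects in a large system remains open.

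---

[1] E. Bodenschatz, W. Pesch, and G. Ahlers, Annu. Rev. Fluid Mech. **32**, 709 (2000).

[2] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[3] D. Turaev and S. Zelik, arXiv:1002.3406.

[4] I. I. Ovsyannikov, D. Turaev, and S. Zelik, arXiv:1410.0825.

[5] J. W. Swift, Contemp. Math. **28**, 435 (1984).

[6] A. M. Soward, Physica D **14**, 227 (1985).

[7] B. Echebarria and H. Riecke, Phys. Rev. Lett. **84**, 4838 (2000).

[8] B. Echebarria and H. Riecke, Physica D **143**, 187 (2000).

[9] S. Madruga, H. Riecke, and W. Pesch, Phys. Rev. Lett. **96**, 074501 (2006).

[10] M. Argentina, P. Coullet, and E. Risler, Phys. Rev. Lett. **86**, 807 (2001); E. Risler, Commun. Math. Phys. **216**, 325 (2001).

[11] A. J. Homburg and B. Sandstede, in *Handbook of Dynamical Systems*, Vol. 3 (Elsevier, 2010).

[12] E. Horozov, Trudy Sem. Petrovsk. **5**, 163 (1979); S.-N. Chow, C. Li, and D. Wang, *Normal Forms and Bifurcation of Planar Vector Fields* (Cambridge, 1994), Ch. 4.

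[13] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[14] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 3.

[15] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).
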